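# Finite-Strain Amplitude Equation for the Rosensweig Instability in Magnetic Gels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the amplitude equation for the Rosensweig instability of a deep, incompressible, linearly magnetizable gel with arbitrary isotropic finite-strain elasticity. All coefficients are given in closed form, for every permeability, shear modulus and angle between modes. They depend on the material, contrary to the existing amplitude equation for gels. In a neo-Hookean gel elasticity opposes the magnetic quadratic term and cancels it along a line in parameter space. Across this line hexagonal peaks turn into hexagonal pits. Along it, squares give way to stable stripes as the gel stiffens. Neither stable pits nor stable stripes occur near onset in a linearly magnetizable ferrofluid. The existence and energetic stability of these periodic patterns are proved for the full equations. The terms with time and space derivatives follow from a multiple-scale expansion.

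## §1. Introduction

A normal magnetic field above a critical strength destabilizes the flat surface of a ferrofluid [1]. The weakly nonlinear statics of this instability is well understood. Gailitis [2] and Kuznetsov and Spektor [3] expanded the energy, and Friedrichs and Engel [4] added finite depth and wavenumber selection. Bifurcation theory was applied by Twombly and Thomas [5], by Silber and Knobloch [6] and, for nonlinear magnetization laws, by Groves and Horn [7]. For a linear law the stable hexagons near onset consist of peaks, and stripes are always unstable [4].

Magnetic gels show the same instability at a higher field [8, 9]. Their nonlinear theory consists of an energy method for small susceptibility [10] and the amplitude equation of Bohlius, Pleiner and Brand [11]. Both use linear elasticity. In Ref. 11 the nonlinear coefficients are pure numbers, also in the fluid limit, where they conflict with Refs. 2–7. Finite strain and spatial gradients are left there as open problems.

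Finite strain is essential, because its contributions are of the same order in the amplitude as the magnetic nonlinearities. It has been included in related problems: plane-strain wrinkling on a neo-Hookean substrate [12], electrostatically loaded layers [13], the elastic Rayleigh–Taylor instability [14], and growing bilayers, where incompressibility favors dents [15]. We know of no corresponding theory for magnetic gels. Nor do we know of a closed expression, valid at every angle, for the fourth-order energy of a general incompressible isotropic half-space. We obtain one by writing the deformation as the flow of a solenoidal field.

The model is stated in §2 and reduced to the critical modes in §3. The second and third orders are treated in §§4 and 5. The amplitude equation and its patterns follow in §6, and the fluid limit in §7. Longer arguments are given in the appendices.

## §2. Basic equations and general approach

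The gel occupies $z<\xi(x,y,t)$, with vacuum above. It has density $\rho$, surface tension $\sigma$, shear modulus $\mu_2$ and Kelvin–Voigt viscosity $\nu_2$. Gravity is $G$. As in Ref. 11, the field is magnetostatic, $\mathbf B=\mu\mathbf H$, and there is no magnetostriction. The surface is free of tangential stress.

The elastic energy density $W$ is any smooth isotropic function on volume-preserving deformations. The logarithmic strain $\mathsf L$ is traceless, so its invariants are generated by $\mathrm{tr}\,\mathsf L^2$ and $\mathrm{tr}\,\mathsf L^3$. Through fourth order there are therefore just two constants $m,n$ besides $\mu_2$:

$$\frac W{\mu_2}=\frac{1+m}4(I_1-3)+\frac{1-m}4(I_2-3)+\frac n4(I_1-3)^2+O(\mathsf L^5).\tag{2.1}$$

Here $I_1=\mathrm{tr}\,\mathsf C$ and $I_2=\mathrm{tr}\,\mathsf C^{-1}$, where $\mathsf C$ is the Cauchy–Green tensor. A neo-Hookean gel has $m=1$, $n=0$.

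The critical wavenumber is $k_c=\sqrt{\rho G/\sigma}$, and the critical magnetization obeys $\mu M_c^2/(1+\mu)=2(\sigma k_c+\mu_2)$ [8]. We define

$$\eta=\frac{\mu-1}{\mu+1},\qquad \delta=\frac{\mu_2}{\mu_2+\sqrt{\rho G\sigma}},\qquad \epsilon=\frac{M^2}{M_c^2}-1.$$

Lengths are measured in $1/k_c$ and energies per area in $\sigma+\mu_2/k_c$. Angular brackets denote horizontal averages, with $\langle\xi\rangle=0$. The symbol $\int$ denotes the $z$ integral of a horizontal average. The energy is

$$\mathcal E=(1-\delta)\Big\langle\tfrac12\xi^2+\sqrt{1+|\nabla\xi|^2}-1\Big\rangle+(1+\epsilon)\,\mathcal M[\xi]+\delta\,\mathcal W[\xi].\tag{2.2}$$

Here $\mathcal W$ is $\int W/\mu_2$, evaluated in elastic equilibrium at the given surface shape.

To obtain $\mathcal M$, let $\nabla\psi^\mp$ be the field perturbations below and above the surface. Continuity of the total potential requires $\psi^--\psi^+=M\xi$ on the surface. At fixed flux the dimensional magnetic energy is, under this constraint,

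$$-\tfrac12\min\Big\{\mu\int|\nabla\psi^-|^2+\int|\nabla\psi^+|^2\Big\}=-\tfrac12M^2\big\langle\xi\,[\mu^{-1}\mathcal G(\xi)^{-1}+\mathcal G(-\xi)^{-1}]^{-1}\xi\big\rangle .$$

The Dirichlet–Neumann operator $\mathcal G(\xi)$ of the lower domain has the expansion $D+\mathcal G_1+\mathcal G_2+\dots$ [16], with $D=|\nabla|$ and

$$\mathcal G_1=-\nabla\cdot\xi\nabla-D\xi D,\qquad \mathcal G_2=D\xi D\xi D-\tfrac12(D^2\xi^2D+D\xi^2D^2).$$

Expanding the inverses gives

$$\mathcal M=-\big\langle\xi\,[D-\eta\,\mathcal G_1+\mathcal G_2-(1-\eta^2)\,\mathcal G_1D^{-1}\mathcal G_1]\,\xi\big\rangle+O(\xi^5).\tag{2.3}$$

## §3. Reduction to the critical modes

### 3.1 Deformations as flows

Write the deformation as the time-one flow of a stationary field $\mathbf v$ with $\nabla\cdot\mathbf v=0$. For power series in the amplitude this is no restriction, since the logarithm of a volume-preserving series is solenoidal.

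Let $\mathsf S$ and $\Omega$ be the symmetric and antisymmetric parts of $\partial_jv_i$, and put $\mathcal D\mathsf a=\mathbf v\cdot\nabla\mathsf a+\mathsf a\Omega-\Omega\mathsf a$. The Lie series for $\mathsf C$ is $\sum\mathsf a_l/l!$, with $\mathsf a_0=1$ and $\mathsf a_{l+1}=\mathcal D\mathsf a_l+\mathsf S\mathsf a_l+\mathsf a_l\mathsf S$. That for $\mathsf C^{-1}$ has $-\mathsf S$ in place of $\mathsf S$. Using $\mathrm{tr}\,\mathsf S=0$ and $\mathrm{tr}\,\mathsf S^4=|\mathsf S|^4/2$, we find

$$\mathrm{tr}\,\mathsf a_2=4|\mathsf S|^2,\qquad \mathrm{tr}\,\mathsf a_3=8\,\mathrm{tr}\,\mathsf S^3+6\,\mathbf v\cdot\nabla|\mathsf S|^2,$$
$$\mathrm{tr}\,\mathsf a_4=8|\mathsf S|^4-4|\mathcal D\mathsf S|^2+\mathbf v\cdot\nabla\big(8\,\mathbf v\cdot\nabla|\mathsf S|^2+16\,\mathrm{tr}\,\mathsf S^3\big).$$

The linear equilibrium with $v_z=w$ and no tangential stress at $z=0$ is

$$\mathbf v^0[w]=\varphi\hat{\mathbf z}-z\nabla\varphi,\qquad \varphi=e^{zD}w,\qquad \mathsf S^0=-z\nabla\nabla\varphi.\tag{3.1}$$

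Its strain vanishes at $z=0$. The total derivatives above therefore give surface terms of fifth order, and

$$\mathcal W=\int\Big[|\mathsf S|^2+\tfrac{2m}3\,\mathrm{tr}\,\mathsf S^3+(n+\tfrac16)|\mathsf S|^4-\tfrac1{12}|\mathcal D\mathsf S|^2\Big]+O(\xi^5).\tag{3.2}$$

Split $\mathbf v=\mathbf v^0[w]+\mathbf v'$, where $\mathbf v'=O(\xi^2)$ is solenoidal and $v'_z=0$ at $z=0$. Because $\mathbf v^0$ is an equilibrium, there is no cross term in the quadratic energy:

$$\int|\mathsf S|^2=\langle wDw\rangle+\int|\mathsf S'|^2.\tag{3.3}$$

During the flow the surface $\zeta$ obeys $\partial_t\zeta=w-\nabla\cdot\int_0^\zeta\mathbf v_\parallel\,dz$. Near the surface, $\mathbf v_\parallel=\mathbf v'_\parallel(0)-z\nabla w$ up to third-order terms. Inserting $\zeta=tw+O(\xi^3)$ and setting $\zeta(1)=\xi$ gives

$$w=\xi+\tfrac12\nabla\cdot\big(\xi\,\mathbf v'_\parallel(0)\big)-\tfrac16\nabla\cdot(\xi^2\nabla\xi)+O(\xi^4).\tag{3.4}$$

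### 3.2 The reduced energy

The quadratic part of (2.2) is now $\frac12\sum[(1-\delta)(k-1)^2-2\epsilon k]\,|\xi_{\mathbf k}|^2$. The critical deflection is

$$\xi_1=\sum_jA_je^{i\mathbf k_j\cdot\mathbf r}+\text{c.c.},\qquad|\mathbf k_j|=1.$$

Eliminating all other modes leaves an energy of the form $2F$, where

$$F=-\epsilon\sum_j|A_j|^2-\gamma\sum_{\rm triads}(A_iA_jA_l+\text{c.c.})+\frac a2\sum_j|A_j|^4+\sum_{i<j}b(\theta_{ij})|A_i|^2|A_j|^2.\tag{3.5}$$

Triads satisfy $\mathbf k_i+\mathbf k_j+\mathbf k_l=0$, and $\theta_{ij}\in(0,90^\circ]$ is the angle between two mode directions. A set containing two members of a triad is understood to contain the third.

**Proposition.** *Let $0<\delta<1$. Fix a periodicity lattice, and let $\pm\mathbf k_j$ be the unit vectors of its dual. For small $\epsilon$, the small periodic equilibria of the full problem correspond one-to-one to the critical points of a smooth function $2F+O(|\epsilon||A|^3+|A|^5)$. Its Hessian has the same index and nullity as the second variation of the full energy.*

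The proof is in Appendix A. We call an equilibrium *stable* if the second variation is positive apart from translations. The linearized motion then has no growing mode.

### 3.3 Products of critical modes

For a pair of critical wave vectors choose axes in which they are $(h,\pm q)$, with $h^2+q^2=1$. Their sum has length $K=2h$. Any field quadratic in $\xi_1$ is, in this Fourier component, a multiple of the same component of $\xi_1^2$. We indicate the factor by an arrow. For example, $|\nabla\xi_1|^2\to1-2h^2$.

With $\boldsymbol\kappa_\pm=(ih,\pm iq,1)$ we have $\boldsymbol\kappa_\pm^2=0$ and $\boldsymbol\kappa_+\cdot\boldsymbol\kappa_-=2q^2$. Hence

$$(\mathsf S^0)^2\to2q^2z^2e^{2z}\,\mathrm{sym}(\boldsymbol\kappa_+\boldsymbol\kappa_-),\qquad|\mathsf S^0|^2\to4q^4z^2e^{2z}.\tag{3.6}$$

Now consider a quartic energy $\sum_{\mathbf K}Q(h)\,|(\xi_1^2)_{\mathbf K}|^2$. Counting pairs shows that it contributes $4[Q]_\theta$ to $b(\theta)$ and $2[Q]_0$ to $a$, where

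$$[Q]_\theta=Q(0)+Q(\cos\tfrac\theta2)+Q(\sin\tfrac\theta2).\tag{3.7}$$

In particular, $a=b(0)/2$.

## §4. The second order

### 4.1 Magnetic contributions

The cubic part of (2.3) is $\eta\langle\xi(|\nabla\xi|^2-(D\xi)^2)\rangle$. Since $\mathcal G_1\xi_1\to-2h(1-h)$, its gradient at $\xi_1$ is

$$\eta\big(|\nabla\xi_1|^2-\xi_1^2+2\,\mathcal G_1\xi_1\big)\to-2\eta h(2-h).$$

### 4.2 Elastic contributions

By (3.2)–(3.4), the cubic elastic energy is $-\frac{2m}3\int z^3\,\mathrm{tr}(\nabla\nabla\varphi)^3$. Take the modes $\boldsymbol\kappa_\pm$ and a third mode $\boldsymbol\kappa_3=2h(-i,0,1)$, for which $\boldsymbol\kappa_3\cdot\boldsymbol\kappa_\pm=2h(1+h)$. The coefficient of the product of their amplitudes is

$$\frac{2m}3\cdot6\cdot2q^2\,[2h(1+h)]^2\cdot\frac6{(2+2h)^4}=\frac{12mh^2(1-h)}{1+h}.$$

The factor relative to $\xi_1^2$ is half of this. Adding the magnetic part, the gradient of the cubic energy has the factor

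$$V(h)=-2\eta h(2-h)+6m\delta\,\frac{h^2(1-h)}{1+h}.\tag{4.1}$$

At $h=\frac12$ the forcing is resonant and gives

$$\gamma=-V(\tfrac12)=\tfrac12(3\eta-m\delta).\tag{4.2}$$

For $h\ne\frac12$ it drives a harmonic $-V/[(1-\delta)(2h-1)^2]$ of the surface. This contributes

$$Q_{\rm harm}=-\frac{V(h)^2}{2(1-\delta)(2h-1)^2}\tag{4.3}$$

to the quartic energy. For the resonant component we set $Q_{\rm harm}=0$, since that mode is among the $A_j$.

### 4.3 The tangential displacement

At $\xi=\xi_1$ we have $D\xi_1=\xi_1$ and $3\langle\xi_1^2|\nabla\xi_1|^2\rangle=\langle\xi_1^4\rangle$. Equation (3.4) then yields

$$\langle wDw\rangle=\langle\xi_1^2\rangle-\tfrac12\langle\mathbf v'_\parallel(0)\cdot\nabla\xi_1^2\rangle+\tfrac19\langle\xi_1^4\rangle+O(\xi_1^5).\tag{4.4}$$

The field $\mathbf v'$ therefore minimizes

$$J=\int\big[|\mathsf S'|^2+2m(\mathsf S^0)^2:\mathsf S'\big]-\tfrac12\langle\mathbf v'_\parallel(0)\cdot\nabla\xi_1^2\rangle .$$

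By (3.6), neither its $y$ component nor its horizontal mean is forced. So we put $\mathbf v'\to(iU'/K,\,0,\,U)$ with $U(0)=0$, and $\mathcal L=K^2-\partial_z^2$. Integration by parts gives, per unit $|(\xi_1^2)_{\mathbf K}|^2$,

$$J=\int_{-\infty}^0\Big[\frac{(\mathcal LU)^2}{2K^2}+4mq^2(1+2q^2z)e^{2z}U\Big]dz-\tfrac12U'(0).$$

The function

$$Y=m(1-2q^2z)e^{2z}+(\tfrac12-m)e^{2hz}$$

satisfies $\mathcal LY=4mq^2(1+2q^2z)e^{2z}$ and $Y(0)=\frac12$. By Green's identity the terms linear in $U$ equal $\int Y\mathcal LU\,dz$. The minimum of $J$ is thus attained at $\mathcal LU=-K^2Y$, and it equals $-2h^2\int Y^2dz$, which is

$$Z(h)=-\frac{(2m-1)^2}8h+m(2m-1)\frac{h^2(2-h)}{1+h}-\frac{m^2}4h^2(5-4h^2+h^4).\tag{4.5}$$

As a check, $Z(1)=-\frac18$ and $V(1)$ do not depend on $m$. This is required, because $I_1=I_2$ in plane strain.

## §5. Third order

### 5.1 Magnetic and surface contributions

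We have $\langle\xi_1\mathcal G_2\xi_1\rangle=\langle\xi_1^2D\xi_1^2\rangle-\langle\xi_1^4\rangle$. The quartic parts of (2.3) and of the surface energy therefore give

$$Q_{\rm mag}=1-2h+2(1-\eta^2)h(1-h)^2,\qquad Q_{\rm surf}=-\tfrac18(1-\delta)(1-2h^2)^2.\tag{5.1}$$

### 5.2 Elastic contributions

Put $y=\frac14\sin^2\theta$. Besides $Z$, three terms enter the bracket (3.7).

- The last term of (4.4) gives $\frac13$.
- By (3.6), $\int|\mathsf S^0|^4$ has $Q=\frac38q^8$ and gives $\frac34(1-y)^2$.
- The term $\int|\mathcal D\mathsf S|^2$ gives $\frac18(17-21y+3y^2)$, as shown in Appendix B.

With the weights in (3.2), the bracket of $\mathcal W$ is

$$\frac{9-y+3y^2}{32}+\frac{3n}4(1-y)^2+Z(\cos\tfrac\theta2)+Z(\sin\tfrac\theta2).\tag{5.2}$$

### 5.3 Time and space derivatives

Let $A_j=O(\alpha)$ and $\epsilon=O(\alpha^2)$. If triads are present, let $\gamma=O(\alpha)$. We consider two limits:

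1. fixed viscosity, with $\partial_t=O(\alpha^2)$;
2. a weakly damped gel, with $\nu_2=O(\alpha)$ and $\partial_t=O(\alpha)$.

In both limits, viscous and inertial forces are $O(\alpha^3)$ or smaller. The first two orders are thus the static ones solved above.

At third order the operator to be inverted is the static Hessian. It is symmetric, and its kernel consists of the fields (3.1) with $k=1$. Solvability means that the total virtual work on these fields vanishes, with bulk and surface forces taken together. For a unit mode, in dimensional form,

$$\rho\int|\mathbf v^0|^2=\frac{3\rho}{2k_c},\qquad2\nu_2\int|\mathsf S^0|^2=2\nu_2k_c.$$

The solvability condition is therefore

$$\tau_1^2\partial_t^2A_j+\tau_0\partial_tA_j=-\frac{\partial F}{\partial A_j^*},\qquad\tau_0=\frac{\nu_2k_c}{\rho G+\mu_2k_c},\qquad\tau_1^2=\frac{3\rho}{4k_c(\rho G+\mu_2k_c)}.\tag{5.3}$$

The inertial term is of leading order in the second limit only.

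In the first limit we also allow slow modulations. In the quadratic energy, $k-1$ becomes $-i\mathbf k_j\cdot\nabla-\frac12\nabla^2$ to leading order [17]. No long-wave mode has to be kept, for the following reasons.

- A deflection with $K\ll1$ has finite stiffness $1-\delta$, while its cubic coupling is $O(K)$.
- A tangential displacement has stiffness of order $K$, but in $J$ it is forced only at order $K$.

Both therefore change the quartic coefficients by at most $O(K)$.

## §6. Amplitude equation

Collecting (4.2), (4.3) and (5.1)–(5.3), we obtain

$$\boxed{\begin{aligned}\tau_1^2\partial_t^2A_j+\tau_0\partial_tA_j={}&\epsilon A_j+\frac{1-\delta}2\Big(\mathbf k_j\cdot\nabla-\frac i2\nabla^2\Big)^2A_j+\frac{3\eta-m\delta}2A_l^*A_{l'}^*\\&-\Big(a|A_j|^2+\sum_{i\ne j}b(\theta_{ij})|A_i|^2\Big)A_j\end{aligned}}\tag{6.1}$$

The quadratic term is present when $\mathbf k_j+\mathbf k_l+\mathbf k_{l'}=0$. The cubic coefficients are

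$$a=\frac54+\Big(\frac{17}{16}+\frac{3n}2\Big)\delta-\frac{4\eta^2}{1-\delta},\tag{6.2}$$

$$b(\theta)=12-(1-\delta)(\tfrac12+\cos^2\theta)+\delta\Big[\frac{9-y+3y^2}8+3n(1-y)^2\Big]+f(\cos\tfrac\theta2)+f(\sin\tfrac\theta2),\tag{6.3}$$

where

$$f(h)=-8h+8(1-\eta^2)h(1-h)^2+4\delta Z(h)-\frac{2V(h)^2}{(1-\delta)(2h-1)^2}.$$

The last term of $f$ is omitted at $h=\frac12$. For $\gamma\neq0$ it has a pole there, so the expansion is not uniform for angles close to, but different from, $60^\circ$.

For squares and hexagons, (6.3) gives

$$\begin{aligned}b_{90}={}&4\sqrt2-\tfrac92-(12\sqrt2-16)\eta^2-\frac{4\,[(3+\sqrt2)\eta-3(\sqrt2-1)m\delta]^2}{1-\delta}\\&+\delta\Big[\tfrac{207}{128}-\tfrac{\sqrt2}2+\tfrac{27}{16}n-(20-14\sqrt2)m-(26\sqrt2-\tfrac{147}4)m^2\Big],\\[1ex]b_{60}={}&3\sqrt3-\tfrac{15}4-(7\sqrt3-11)\eta^2-\frac{(2+\sqrt3)\,[(4\sqrt3-3)\eta-9(7-4\sqrt3)m\delta]^2}{4(1-\delta)}\\&+\delta\Big[\tfrac{3307}{2048}-\tfrac{\sqrt3}4+\tfrac{507}{256}n-(33-19\sqrt3)m-(37\sqrt3-\tfrac{1025}{16})m^2\Big].\end{aligned}\tag{6.4}$$

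### 6.1 Direction of the bifurcations

The following statements hold for the full equations, by the Proposition applied to symmetric patterns.

Stripes have $|A|^2\simeq\epsilon/a$. They bifurcate subcritically when

$$64\eta^2>(1-\delta)(20+17\delta+24n\delta).$$

For fixed $\mu>1$ and $n$, this happens in every sufficiently stiff gel. Squares have $|A|^2\simeq\epsilon/(a+b_{90})$.

For $\gamma\ne0$, hexagons bifurcate transcritically with $A_1=A_2=A_3\simeq-\epsilon/\gamma$. The subcritical branch consists of peaks if $\gamma>0$ and of pits if $\gamma<0$. For a neo-Hookean gel with susceptibility $\chi=\mu-1$, it consists of pits exactly when

$$\chi<1\qquad\text{and}\qquad\mu_2>\frac{3\chi}{2(1-\chi)}\sqrt{\rho G\sigma}.\tag{6.5}$$

Appendix D extends (4.2) to nonlinear magnetization laws.

### 6.2 Pattern selection in a neo-Hookean gel

A cubic equation describes stable hexagons quantitatively only when $\gamma$ is small. In a fluid this requires $\chi\to0$. In a neo-Hookean gel it holds near the whole line $3\eta=\delta$, that is, $\mu=(3+\delta)/(3-\delta)$.

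On this line $V=-4\eta h(2h-1)^2/(1+h)$, so the pole of $b$ disappears. Equations (6.2) and (6.4) become

$$\begin{aligned}a&=1.25+1.0625\,\delta-0.4444\,\delta^2/(1-\delta),\\b_{60}-a&=0.1962+0.0048\,\delta-0.1249\,\delta^2+0.0340\,\delta^2/(1-\delta),\\b_{90}-a&=-0.0931-0.3730\,\delta-0.1078\,\delta^2+0.2351\,\delta^2/(1-\delta).\end{aligned}$$

Thus $b_{60}>a$ always. The difference $b_{90}-a$ is convex in $\delta$ and has a single zero, $\delta_*\approx0.712$. For $\delta\le\frac34$, both $a$ and $b_{90}$ are positive, and Appendix C shows that $b(\theta)$ decreases strictly on $[0,90^\circ]$. We restrict ourselves to this range of $\delta$.

**On the line.** For $\epsilon>0$, the energy $F$ depends only on the intensities $|A_j|^2$. Suppose two excited modes have $b(\theta_{ij})>a$. Then $F$ is strictly concave under a transfer of intensity between them, so the state is not a minimum (compare Ref. 18).

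At a minimum, all excited directions are therefore more than $60^\circ$ apart, and there are at most two of them. One mode gives $F=-\epsilon^2/(2a)$, and two give $F=-\epsilon^2/(a+b(\theta))$. Among all finite sets of critical modes, including quasipatterns, $F$ is therefore minimized by

- **squares** for $\delta<\delta_*$;
- **stripes** for $\delta_*<\delta\le\frac34$.

In the second range $b(\theta)>a$ at every angle, so stripes resist all oblique modes. An example is $\mu=\frac53$ and $\mu_2=3\sqrt{\rho G\sigma}$, which is about 50 Pa for $\sigma=0.03$ N/m and the density of water.

**Near the line.** Hexagons have $A_j=R\,\mathrm{sgn}\,\gamma$, with $\epsilon=(a+2b_{60})R^2-|\gamma|R$. On the hexagonal lattice their nonzero eigenvalues are proportional to

$$|\gamma|R-2(a+2b_{60})R^2,\qquad2(b_{60}-a)R^2-2|\gamma|R,\qquad-3|\gamma|R.$$

The upper branch is thus stable for

$$-\frac{\gamma^2}{4(a+2b_{60})}<\epsilon<\frac{(2a+b_{60})\gamma^2}{(b_{60}-a)^2}.\tag{6.6}$$

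On the same lattice, stripes are stable for $\epsilon>a\gamma^2/(b_{60}-a)^2$.

**Validity for the full equations.** Rescale $A$ by $\sqrt\epsilon$ on the line. Near the line, rescale $A$ by $\gamma$ and $\epsilon$ by $\gamma^2$. In both cases the remainder in the Proposition tends to zero with its first two derivatives. The stable states just found are nondegenerate apart from translations, so they persist by the implicit function theorem.

The full problem therefore has stable hexagonal pits for small $\gamma<0$ and stable hexagonal peaks for small $\gamma>0$, with (6.6) asymptotically exact. On the line it has stable squares for $\delta<\delta_*$ and stable stripes for $\delta_*<\delta\le\frac34$. Stability refers to the hexagonal lattice for hexagons, to the square lattice for squares, and to any fixed compatible lattice for stripes.

### 6.3 Stable wavenumbers

For wavenumber $1+p$, the gradient term of (6.1) fixes the constants in the standard sideband criteria [17, 19]. Stripes and squares are both zigzag unstable for $p<0$. Eckhaus stability requires

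$$\epsilon>\tfrac32(1-\delta)p^2\quad\text{(stripes)},\qquad\epsilon>\frac{3a+b_{90}}{2(a-b_{90})}(1-\delta)p^2\quad\text{(squares, }0<b_{90}<a).$$

## §7. Usual ferrofluids

At $\delta=0$ the first limit of §5.3 still applies, and (3.1) is then the Stokes flow. We obtain $\gamma=\frac32\eta$ and

$$a=\tfrac54-4\eta^2,\qquad b_{90}=4\sqrt2-\tfrac92-(28+36\sqrt2)\eta^2,\qquad b_{60}=3\sqrt3-\tfrac{15}4-\big(\tfrac{37}4\sqrt3-\tfrac12\big)\eta^2.$$

These static coefficients are not new. They agree with Eq. (30) of Ref. 4 at $k=1$, whose amplitudes are twice ours. They also reproduce the changes of criticality at $\mu\approx3.54$ for stripes and $\mu\approx1.41$ for squares [6, 7]. This is an independent check of the magnetic and capillary terms. Since $\gamma>0$ and $b_{90}<a$ for all $\mu>1$, the stable pits and stripes of §6 are elastic effects.

## §8. Discussion

Equation (6.1) differs from the amplitude equation of Ref. 11 in three ways that do not depend on the choice of nonlinear elastic law.

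First, the nonlinear coefficients depend on the material. Reference 11 imposes separate bulk and surface conditions and adds them with a chosen weight. There is, however, only one solvability condition for each critical mode, and it fixes this weight. The resulting coefficients pass the test of §7, which constant coefficients cannot do.

Second, the linear growth rate is $\epsilon/\tau_0$, twice the value given by the final equation of Ref. 11. Without inertia, the exact dispersion relation for the growth rate $\lambda$ is

$$2k(\mu_2+\nu_2\lambda)+\rho G+\sigma k^2=\frac{\mu M^2k}{1+\mu},$$

which confirms our value.

Third, this relation is linear in $\lambda$. Elasticity alone therefore cannot produce a second time derivative. The one in (6.1) comes from the effective mass $3\rho/(2k_c)$.

The results have the following limits. The statements about periodic equilibria are proved for the full equations. The time-dependent and modulated forms of (6.1) are asymptotic expansions, for which we give no error estimate. Away from $\gamma=0$ the Taylor coefficients remain exact, but stable hexagons are in general beyond a small-amplitude theory. Finite depth and magnetostriction are not included. The most direct experimental test is the sign of the hexagons: by (6.5), a weakly magnetizable neo-Hookean gel should change from peaks to pits as it is cross-linked.

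## Appendix A. Proof of the Proposition

Let $\xi\in H^4$ be periodic with zero mean. Regard the displacement $\mathbf u$ as a function of the current position. Elastic equilibrium at given $\xi$ means that

$$\int_{z<\xi}\big\{W/\mu_2+P\,[\det(1-\nabla\mathbf u)-1]\big\}$$

is stationary, subject to $u_z=\xi$ on the surface. The horizontal components are free, and a constant horizontal shift of $\mathbf u$ is ignored.

The substitution $z\to z-\xi$ fixes the domain and makes the integrand a smooth function of $\nabla\xi$, $\nabla\mathbf u$ and $P$. Since $H^3$ is an algebra, the Euler–Lagrange equations, kept in divergence form, depend smoothly on $\xi\in H^4$ and $(\nabla\mathbf u,P)\in H^3$.

Their linearization at zero is the Stokes problem with prescribed divergence, normal displacement and tangential stress. On the nonconstant horizontal Fourier modes it is invertible, by Korn's inequality and Stokes regularity. On the horizontal mean, one integration determines $\partial_z\langle\mathbf u\rangle$ and $\langle P\rangle$ algebraically. The implicit function theorem gives a unique small solution, smooth in $\xi$. The same argument applies to the magnetic transmission problem.

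The gradients of $\mathcal W$ and $\mathcal M$ are surface values of stresses and lie in $H^{5/2}$. Hence $\mathcal E':H^4\to H^2$ is smooth on functions of zero mean, and $\mathcal E'=0$ is the normal stress condition. Its linearization at threshold is the multiplier $(1-\delta)(k-1)^2$, which is invertible on the complement of the critical modes.

Solving the equation on that complement and substituting into $\mathcal E$ gives a smooth reduced function whose critical points are the equilibria. The eliminated part of $\xi$ is $O(|A|^2)$. The Taylor polynomial is therefore the one computed in §§4 and 5, with the stated remainder.

It remains to compare the second variations. At fixed $\xi$, the elastic second variation is coercive by Korn's inequality, since the deformation is small. The Hessian $\mathcal E''$ is symmetric and depends continuously on $\xi$ as an operator $H^4\to H^2$. By duality and interpolation it does so as an operator $H^1\to H^{-1}$. It is thus coercive on the noncritical modes near the flat state. Both eliminations are Schur complements with respect to coercive blocks, so they preserve index and nullity. ∎

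## Appendix B. The term $|\mathcal D\mathsf S|^2$

For the mode $\boldsymbol\kappa_+$, Eq. (3.1) gives $\mathbf v=(\hat{\mathbf z}-z\boldsymbol\kappa_+)e^z$ and $\Omega=(\hat{\mathbf z}\boldsymbol\kappa_+-\boldsymbol\kappa_+\hat{\mathbf z})e^z$. Acting on $\mathsf S=-z\boldsymbol\kappa_-\boldsymbol\kappa_-e^z$, and writing $c=1-2q^2z^2$, we find

$$\mathcal D\mathsf S=e^{2z}\big[-c\,\boldsymbol\kappa_-\boldsymbol\kappa_-+2z\,\mathrm{sym}\big(\boldsymbol\kappa_-(2q^2\hat{\mathbf z}-\boldsymbol\kappa_+)\big)\big].$$

After symmetrization in the two modes, the nonzero components are $e^{2z}$ times

$$xx:\ h^2(c+2z),\qquad yy:\ q^2(c-2z),\qquad zz:\ -c-2(h^2-q^2)z,\qquad xz:\ -ih(c+2h^2z).$$

The integral of the squared modulus is

$$N(h)=\tfrac1{16}\big(13-12h^2+8h^4-4h^6+3h^8\big).$$

The horizontal mean needs separate treatment, because it is a tensor that depends on the direction of the mode. Mode $j$ contributes the factor $(1-2z-2z^2)e^{2z}(\mathbf k_j\mathbf k_j-\hat{\mathbf z}\hat{\mathbf z})$. Two such tensors contract and integrate to $\frac{13}{32}(1+\cos^2\theta)$, which replaces $Q(0)$ in (3.7). The bracket is

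$$\tfrac{13}{32}(1+\cos^2\theta)+N(\cos\tfrac\theta2)+N(\sin\tfrac\theta2)=\tfrac18(17-21y+3y^2).$$

## Appendix C. Monotonicity of $b(\theta)$

Let $m=1$, $n=0$ and $\eta=\delta/3$. Put $s=\cos\frac\theta2+\sin\frac\theta2\in[1,\sqrt2]$, $X=\sin\theta=s^2-1$ and $u=1+s$. Equation (6.3) becomes

$$b=12-8s-(1-\delta)(\tfrac32-X^2)+4(1-\eta^2)(5s-s^3-4)+\delta B-\frac{32\eta^2}{1-\delta}T,$$

where

$$B=\frac{3y^2-41y-231}8+\frac{23s}2+\frac{24(2+s)}{u^2},\qquad T=46-12s-\frac{60(2+s)}{u^2}+\frac{36(3+2s)}{u^4}.$$

Primes denote $d/ds$. First,

$$B'=-\tfrac18(41-6y)sX+\tfrac{23}2-24(3+s)/u^3.$$

With $x=s-1$, convexity bounds the last two terms by $-\frac12+15x$. Also $y\le\frac14$ and $sX\ge2x+3x^2$. Hence

$$B'+\tfrac18X\le-\tfrac12+\tfrac{43}8x-\tfrac{235}{16}x^2<0,$$

because the discriminant is negative.

Next,

$$-T'/X=12\,(u^4+2u^3-u^2-12u-6)/u^6.$$

The derivative of this ratio has the sign of $-2u^4-6u^3+4u^2+60u+36$. On $[2,1+\sqrt2]$ that polynomial is concave and positive at both ends. The ratio is therefore largest at $u=1+\sqrt2$, where it is $1.2917\ldots<1.3$.

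The other terms of $b'$ sum to $4(1-\delta)sX-12X+4\eta^2(3X-2)$, and $3X-2\le X$. Altogether, for $X>0$,

$$\frac{b'}X\le4\sqrt2(1-\delta)-12+\frac{4\delta^2}9-\frac\delta8+1.3\,\frac{32\,\delta^2}{9(1-\delta)}.$$

The right side is convex in $\delta$. It is negative at $\delta=0$ and less than $-0.02$ at $\delta=\frac34$. Hence $b'<0$ for $0\le\delta\le\frac34$. ∎

## Appendix D. Nonlinear magnetization

For a general law $B(H)$ define, at the unperturbed field,

$$\mu_c=B/H,\qquad\mu_t=B',\qquad r=\sqrt{\mu_c\mu_t},\qquad\beta=\sqrt{\mu_c/\mu_t}.$$

In the minimum principle of §2, the density $\frac12\mu|\nabla\psi^-|^2$ is replaced by

$$\tfrac12\big(\mu_t\psi_z^2+\mu_c|\nabla_\parallel\psi|^2\big)+\tfrac16B''\psi_z^3+\tfrac12\mu_c'\,\psi_z|\nabla_\parallel\psi|^2+\dots$$

After rescaling $z$ by $\beta$, the quadratic part has the surface operator $r\,\mathcal G(\beta\xi)$. The threshold is thus that of §2 with $r$ in place of $\mu$.

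The cubic energy needs only the linear potentials, $\psi^-=M\xi_1e^{\beta z}/(1+r)$ and $\psi^+=-rM\xi_1e^{-z}/(1+r)$. For a triad the two cubic bulk terms integrate to $(\frac13\beta^2B''+\frac12\mu_c')M^3/(1+r)^3$. Adding the $\mathcal G_1$ terms shows that (4.2) holds with

$$\eta\;\to\;\frac{r-\beta}{r+1}+\frac{M(2\beta^2B''+3\mu_c')}{9r(1+r)^2}.$$

For a concave magnetization curve, $\beta\ge1$, $B''\le0$ and $\mu_c'\le0$. The effective $\eta$ is then at most $(r-1)/(r+1)$. Condition (6.5), with $\chi=r-1$, therefore remains sufficient for pits in a saturating gel.
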